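# Variation of height in an arbitrary isogeny class over a function field

Claude

*Autonomous unpublished manuscript*

**Abstract –** We bound the variation of the differential height through any isogeny of abelian varieties over the function field of a curve in characteristic $p$, assuming neither ordinarity nor semi-stability. The bound involves a height attached to the $p$-divisible group and an exponent read off from the Newton polygon. This exponent is optimal for every non-supersingular polygon. We also determine the stable height on each isogeny class up to a bounded factor.

*2020 Math. Subj. Classification:* 11G10, 11G50, 14G17, 14K02, 14L05.

## Introduction

Let $K=k(C)$ be the function field of a smooth projective geometrically irreducible curve over a perfect field $k$ of characteristic $p>0$. The differential height $h_{\rm diff}(A/K)$ of an abelian variety $A/K$ is the degree of the Hodge bundle of its Néron model. It is unchanged on replacing $k$ by $\bar k$, so we take $k$ algebraically closed. We write $h(A)$ for the stable height. It is defined for abelian varieties over $\bar K$, and equals $h_{\rm diff}(A/K)$ when $A$ is semi-stable over $K$.

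The Frobenius height $\delta_p(\phi)$ of an isogeny $\phi$ is the least $d\ge0$ such that the $d$-th iterated Frobenius kills $(\ker\phi)^\circ$. Griffon, Le Fourn and Pazuki proved the following.

**Theorem** ([GLP, Theorem 5.1]). *If $\phi:A\to B$ is an isogeny of ordinary semi-stable abelian varieties over $K$, then*
$$p^{-\delta_p(\widehat\phi)}\,h_{\rm diff}(A/K)\le h_{\rm diff}(B/K)\le p^{\delta_p(\phi)}\,h_{\rm diff}(A/K).\tag{1}$$

Our aim is to remove both hypotheses. The shape of (1) has to change, because the quotients of a fixed $A$ by subgroups of order $p$ can have unbounded height ([GLP, Proposition 6.3], building on [MB]). We need two notions.

The first is a height $h_p(B)\ge0$ which depends only on the $p$-divisible group $B[p^\infty]_{\bar K}$. It is the stable height of any abelian variety which has this $p$-divisible group and is isogenous to a constant one (see §1.4). It vanishes exactly when $B[p^\infty]_{\bar K}$ descends to $k$. This always happens when the $p$-rank is at least $\dim B-1$.

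The second is an exponent. Let $g=\dim A$, and let $\lambda_1<\dots<\lambda_r$ be the distinct slopes of $A$. Let $q=q(A)$ be the least integer such that $A[p^\infty]_{\bar K}$ has an isogeny with kernel killed by $p^q$ to a minimal $p$-divisible group in the sense of Oort. One has $q\le g/2$, and $q=0$ when the $p$-rank is at least $g-1$. Define $\tau_A(\delta)$ to be the least integer $n\ge\delta$ such that
$$\lceil n\lambda_i\rceil+2q\le(n-\delta)\lambda_{i+1}\qquad(1\le i<r),\tag{2}$$
and put
$$\kappa=\max_{1\le i<r}\frac{\lambda_{i+1}}{\lambda_{i+1}-\lambda_i}\qquad(\kappa=1\text{ if }r=1).$$
The denominators of two distinct slopes add up to at most $2g$, so $\lambda_{i+1}-\lambda_i\ge g^{-2}$. It follows that
$$\kappa\delta\le\tau_A(\delta)\le\lceil\kappa\delta\rceil+(g+1)g^2.\tag{3}$$
For ordinary $A$ we have $\tau_A(\delta)=\delta$. In $p$-rank $g-1\ge1$ we have $\tau_A(\delta)=2\delta$.

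**Theorem A.** *Let $\phi:A\to B$ be any isogeny of $g$-dimensional abelian varieties over $K$, and let $\tau=\tau_A(\delta_p(\phi))$.*

*(a) The stable heights satisfy*
$$|h(B)-h_p(B)|\le p^{\tau}\,h(A).$$

*(b) With a constant $c(g)$ depending only on $g$,*
$$|h_{\rm diff}(B/K)-h_p(B)|\le\max\{p^{\tau},c(g)\}\,h_{\rm diff}(A/K).$$

*(c) Suppose that $A$ has $p$-rank $g$ or $g-1$, and put $e=1$ or $e=2$ respectively. Then*
$$p^{-e\,\delta_p(\widehat\phi)}\,h_{\rm diff}(A/K)\le h_{\rm diff}(B/K)\le p^{e\,\delta_p(\phi)}\,h_{\rm diff}(A/K).$$

Applied to $\widehat\phi$, part (a) gives the lower bound $h(B)\ge p^{-\tau_B(\delta_p(\widehat\phi))}|h(A)-h_p(A)|$. For ordinary semi-stable varieties these two bounds are exactly (1). The term $h_p$ is needed in every geometric isogeny class of $p$-rank at most $g-2$ (see §5.1).

The second result describes the height on any given isogeny class. Let $N=N_1\oplus\dots\oplus N_r$ be the slope decomposition of the contravariant isocrystal of $A_{\bar K}$. An isogeny $\phi:A\to B$ identifies the Dieudonné module of $B$ with a lattice in $N$. Let $\|\cdot\|_\phi$ be the operator norm defined by this lattice, with $\|p\|_\phi=p^{-1}$.

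**Theorem B.** *Let $A$ be an abelian variety over $\bar K$. There is a finite set $\mathcal U$ of non-zero linear maps $u:N_i\to N_j$, for various $i<j$, with the following property. Put $\mu(u)=\lambda_j-\lambda_i$, and extend $u$ by zero to $N$. Then, for all isogenies $\phi:A\to B$ over $\bar K$,*
$$h(B)\asymp h_p(B)+\sum_{u\in\mathcal U}\|u\|_\phi^{1/\mu(u)},$$
*with implied constants depending only on $A$.*

**Corollary B.1.** *Let $Y$ be a $p$-divisible subgroup of $A[p^\infty]$. Either $h(A/Y[p^n])$ is bounded, or $h(A/Y[p^n])\asymp p^{n/(\lambda_j-\lambda_i)}$ for some $i<j$.*

A supersingular $B$ is isogenous to a constant variety, so that $h(B)=h_p(B)$. For every other Newton polygon, Theorem B allows us to show that Theorem A is sharp.

**Theorem C.** *Let $\xi$ be a symmetric Newton polygon which is not supersingular. There are abelian varieties $B_0,B_1,\dots$ over $\bar K$, with polygon $\xi$ and with $q=h_p=0$, and isogenies $B_n\to B_{n+\delta}$ of Frobenius height $\delta$ for all $n,\delta\ge0$, such that*
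$$h(B_n)\asymp p^{\kappa n}.$$
*If $\tau_{B_0}(\delta)=\kappa\delta$, then $\sup_n h(B_{n+\delta})/h(B_n)=p^{\tau_{B_0}(\delta)}$.*

The condition $\tau_{B_0}(\delta)=\kappa\delta$ holds for all sufficiently divisible $\delta$, and for all $\delta$ in $p$-rank $g-1\ge1$. So (1) fails in $p$-rank $g-1\ge 1$, and the factor $p^{2\delta_p(\phi)}$ in Theorem A(c) cannot be replaced by a smaller number. We do not claim that the bounded difference $\tau_A(\delta)-\kappa\delta$ or the constant $c(g)$ is optimal. The proof of Theorem B uses compactness, and its constants are not effective.

The proof of (1) in [GLP] combines a formula of Yuan [Yu] with Rössler's theorem [Rö] that ordinary Hodge bundles are nef. Cheng [Che] proves nefness in $p$-rank $g-1$ for principally polarized varieties, and observes that it fails without this assumption. For abelian surfaces with real multiplication, Asvin G., He and Shankar [AHS] compute the change of height under $p$-power isogenies respecting that multiplication. Minimal $p$-divisible groups are used in connection with heights by Lin, Lu and Yap [LLY]. Reciprocals of slope gaps also occur in Kramer-Miller's work on logarithmic decay [KM].

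We do not use nefness. We view $h$ as a non-negative function on the lattices of $N$. The parallelogram inequality of [GLP], an analogue of Rémond's [Ré], says that this function is submodular. Negative powers of Frobenius supply lattices of arbitrarily small height, and adding or intersecting with these costs almost nothing. This gives a monotonicity principle. Applied to the product of $A$ with a constant variety, it yields Theorem A(a). Theorem B comes from a minimal submodule of a power of $N$. The argument borrows from von Neumann's proof of the bicommutant theorem and from the compactness step in Tate's isogeny theorem.

**Plan of the paper –** Section 1 translates known results into statements on lattices. Section 2 proves Theorem A(a), and Section 3 proves parts (b) and (c). Section 4 proves Theorem B and its corollary. Section 5 contains the examples, including Theorem C.

**General notation –** We put $W=W(\bar K)$. An object over $\bar K$ is *constant* if it descends to $k$. For a module graded by slopes, $L_{\le i}=L_1\oplus\dots\oplus L_i$ and $L_{>i}=L_{i+1}\oplus\dots\oplus L_r$.

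## 1. Preliminaries on heights and lattices

**1.1. The stable height.** We use the following facts on abelian varieties over $\bar K$. All are proved or recalled in [GLP], to which the numbers refer.

- **(H1)** $h(A)\ge0$, with equality if and only if $A$ is constant (Corollary 1.10).
- **(H2)** $h$ is additive on products, and invariant under duality and prime-to-$p$ isogenies (Propositions 1.4 and 2.16, Theorem 2.14).
- **(H3)** $h(A^{(p)})=p\,h(A)$ (Proposition 4.10).
- **(H4)** $h(A/(G+H))+h(A/(G\cap H))\le h(A/G)+h(A/H)$ for finite subgroup schemes $G,H$ (Theorem 7.1).
- **(H5)** $h(B)\le h(A)$ for an abelian subvariety $B\subset A$ (Theorem 7.9 and (H1)).

**1.2. Lattices.** Fix $A/\bar K$. Let $M$ be its contravariant Dieudonné module, and $N=M[1/p]$. A *lattice* will always mean a $W$-lattice of full rank which is stable under $F$ and $V=pF^{-1}$.

Given a lattice $L\subset N$, choose $m$ with $p^mL\subset M$. Let $A_L$ be the quotient of $A$ by the finite subgroup scheme with Dieudonné module $M/p^mL$. Up to isomorphism it does not depend on $m$. We put $h(L)=h(A_L)$. An isogeny $\phi:A\to B$ defines a lattice $L_\phi\subset M$, and $h(B)=h(L_\phi)$ by (H2).

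Since $A_{FL}\simeq A_L^{(p)}$, properties (H1), (H3) and (H4) become
$$h(L)\ge0,\qquad h(pL)=h(L),\qquad h(FL)=p\,h(L),\tag{1.1}$$
$$h(L+L')+h(L\cap L')\le h(L)+h(L').\tag{1.2}$$
In particular, each of $h(L+L')$ and $h(L\cap L')$ is at most $h(L)+h(L')$.

**Lemma 1.1.** *Let $A'$ have isocrystal $N'$, and let $f:N\to N'$ be a surjection induced by an element of $\operatorname{Hom}(A',A)\otimes\mathbb Q$. Then $h(f(L))\le h(L)$, with equality if $f$ is bijective.*

*Proof.* After multiplication by an integer, $f$ comes from a homomorphism $A'\to A_L$ with finite kernel. The isogeny from $A'$ onto its image has lattice $f(L)$, so (H5) applies. If $f$ is bijective, apply this to $f^{-1}$ as well. ∎

**1.3. Periodic and minimal lattices.** Fix a common denominator $s$ of the slopes. Let $\Phi$ be the semilinear bijection of $N$ equal to $p^{-s\lambda_i}F^s$ on $N_i$. By the Dieudonné–Manin theorem, $N^\Phi$ is a $\mathbb Q_{p^s}$-form of $N$.

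We call a lattice $L$ *periodic* if $L=\bigoplus L_i$ with $L_i\subset N_i$, and $\Phi L=L$. Then $L=L^\Phi\otimes_{\mathbb Z_{p^s}}W$, so $A_L[p^\infty]$ is constant.

We call $Z$ *minimal* if $A_Z[p^\infty]$ is minimal in the sense of [Oo2]. This means that $Z$ is a direct sum of modules generated by vectors $e_0,e_1,\dots$ with $Fe_j=e_{j+a}$ and $pe_j=e_{j+b}$, where $a/b$ is a slope in lowest terms. Such a lattice is periodic, and for all $m,n\in\mathbb Z$ it satisfies
$$F^nZ_i\subset p^mZ_i\ \text{ if }n\lambda_i\ge m,\qquad p^mZ_i\subset F^nZ_i\ \text{ if }n\lambda_i\le m.\tag{1.3}$$

By the definition of $q$, there is a minimal $Z$ with
$$p^qZ\subset M\subset Z.\tag{1.4}$$
Lau, Nicole and Vasiu prove that $q$ is at most the sum of the $g$ smallest slopes, counted with multiplicity [LNV, Theorem 1.5]. If the $p$-rank is $f$, this gives $q\le(g-f)/2$.

**1.4. The height of a $p$-divisible group.** Let $X$ be a $p$-divisible group over $\bar K$. Choose a $p$-divisible group $X_0/k$ and an isogeny $\rho:X_{0,\bar K}\to X$. Its kernel is defined over a finite extension $k(C')$ of $K$, and its closure $\mathcal G\subset X_0\times C'$ is finite and flat. Put
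$$\mathcal X=(X_0\times C')/\mathcal G,\qquad h(X)=\frac{\deg\omega_{\mathcal X}}{[k(C'):K]},$$
where $\omega_{\mathcal X}$ is the Hodge bundle.

This does not depend on the choices. Enlarging $C'$ has no effect. Composing $\rho$ with an isogeny $X_0'\to X_0$ over $k$ leaves $\mathcal X$ unchanged, since the kernel of $X_0'\times C'\to\mathcal X$ is flat. Finally, if $\rho'$ is a second choice and $n$ is large, then $p^n\rho^{-1}\rho'$ is an isogeny $X_{0,\bar K}'\to X_{0,\bar K}$. It is defined over $k$, because homomorphisms of $p$-divisible groups are invariant under extension of algebraically closed fields.

**Definition 1.2.** We put $h_p(B)=h(B[p^\infty]_{\bar K})$, and $h_p(L)=h_p(A_L)$ for a lattice $L$.

By Honda–Tate theory [Ta], there is a constant abelian variety $A_0$ with the same Newton polygon as $A$. Identify its isocrystal with $N$. For $X_0=A_0[p^\infty]$, the group $\mathcal X$ is the $p$-divisible group of the abelian scheme $(A_0\times C')/\mathcal G$. Hence
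$$h_p(L)=h\big((A_0)_L\big).$$
So $h_p$ satisfies (1.1) and (1.2), and is invariant under duality. It vanishes exactly when the $p$-divisible group is constant, and in particular on periodic lattices.

## 2. Variation of the stable height

**2.1. A monotonicity principle.**

**Proposition 2.1.** *Let $L$ be a periodic lattice and $P$ any lattice. Suppose that for each $1\le i<r$ there is an integer $m_i$ with*
$$L_{\le i}\subset p^{-m_i}P\subset N_{\le i}\oplus L_{>i}.\tag{2.1}$$
*Then $h(L)\le h(P)$.*

*Proof.* Choose $m_r$ so that (2.1) also holds for $i=r$. The inclusions $p^{m_{i+1}}L_{i+1}\subset P\subset N_{\le i}\oplus p^{m_i}L_{>i}$ show that $m_i\le m_{i+1}$. Let $n$ be a positive multiple of $s$, and put
$$P_i=p^{-m_i}P,\qquad Q_i=p^{n\lambda_i}F^{-n}L=\bigoplus_jp^{n(\lambda_i-\lambda_j)}L_j.$$
The $P_i$ increase with $i$ and the $Q_i$ decrease. Each $Q_i$ has height $\varepsilon=p^{-n}h(L)$, and $L_i\subset Q_i\subset L_{\le i}\oplus N_{>i}$. Define
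$$I_i=P_i\cap Q_i,\qquad J_i=P_i\cap Q_{i+1},\qquad S_i=I_i+\dots+I_r.$$
By (2.1) we have $L_i\subset I_i\subset L$, so $S_1=L$.

Since $I_{i+1}\subset S_{i+1}\subset Q_{i+1}$, we have $I_i\cap S_{i+1}=J_i$. Therefore
$$h(S_i)\le h(I_i)+h(S_{i+1})-h(J_i).$$
Moreover $I_{i+1}=p^{m_i-m_{i+1}}J_i\cap Q_{i+1}$, so $h(I_{i+1})\le h(J_i)+\varepsilon$. Together these give
$$h(S_i)-h(I_i)\le h(S_{i+1})-h(I_{i+1})+\varepsilon.$$
As $S_r=I_r$, we obtain $h(L)\le h(I_1)+(r-1)\varepsilon\le h(P)+r\varepsilon$. Now let $n\to\infty$. ∎

**2.2. Comparison with a constant variety.** Let $A_0$ be as in §1.4. Let $\tilde h$ be the height on lattices in the isocrystal $N\oplus N$ of $A\times A_0$. Thus $\tilde h(L\oplus L')=h(L)+h_p(L')$.

**Proposition 2.2.** *Let $Z'\subset L\subset Z$ be lattices, with $Z$ and $Z'$ periodic. Then*
$$\Gamma=\{(x,y)\in Z\oplus Z:\ x-y\in Z'\}$$
*is a periodic lattice, and $|h(L)-h_p(L)|\le\tilde h(\Gamma)$.*

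*Proof.* Periodicity is clear. We have $\Gamma+(Z\oplus L)=Z\oplus Z$, which has height $h(Z)$. The first projection of $\Gamma\cap(Z\oplus L)$ is $L$. Lemma 1.1 and (1.2) give
$$h(L)\le\tilde h(\Gamma)+\tilde h(Z\oplus L)-h(Z)=\tilde h(\Gamma)+h_p(L).$$
The same argument, with $L\oplus Z$ and the second projection, gives $h_p(L)\le\tilde h(\Gamma)+h(L)-h(Z)\le\tilde h(\Gamma)+h(L)$. ∎

**2.3. Proof of Theorem A(a).** The argument applies to any isogeny over $\bar K$. Let $L=L_\phi$, $\delta=\delta_p(\phi)$ and $n=\tau_A(\delta)$. Choose $Z$ as in (1.4).

Let $M^\circ$ be the direct summand of $M$ with positive slopes. By the definition of $\delta$, we have $F^\delta M^\circ\subset L$. Put $Z_i'=p^qF^\delta Z_i$ when $\lambda_i>0$. If $\lambda_1=0$, put $Z_1'=p^cZ_1$ with $c$ large. Then $Z'=\bigoplus Z_i'$ is periodic and $Z'\subset L\subset Z$.

Let $\Gamma$ be the lattice of Proposition 2.2, and put
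$$P=F^n(M\oplus Z),\qquad m_i=\lceil n\lambda_i\rceil+q.$$
Then $\tilde h(P)=p^nh(A)$, and $p^qF^n(Z\oplus Z)\subset P\subset F^n(Z\oplus Z)$.

Fix $1\le i<r$. For $j\le i$, (1.3) gives $p^{m_i}Z_j\subset p^qF^nZ_j$. Hence $p^{m_i}\Gamma_{\le i}\subset P$.

For $j>i$, condition (2) gives $(n-\delta)\lambda_j\ge m_i+q$. So $F^nZ_j\subset p^{m_i}Z_j'$ by (1.3). Since $Z'\oplus Z'\subset\Gamma$, it follows that $P\subset(N\oplus N)_{\le i}\oplus p^{m_i}\Gamma_{>i}$.

Proposition 2.1, applied to $A\times A_0$, now yields $\tilde h(\Gamma)\le p^nh(A)$. We conclude by Proposition 2.2. ∎

**Corollary 2.3.** *If $p^cL'\subset L\subset L'$, then $|h(L)-h_p(L)|\ll h(L')$, with a constant depending only on $p$, $g$ and $c$.*

*Proof.* The isogeny $A_{L'}\to A_L$ has degree at most $p^{2gc}$, hence Frobenius height at most $2gc$. Apply Theorem A(a) and (3), noting that $\kappa\le g^2$. ∎

## 3. Removing the semi-stability assumption

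**3.1. Base change conductors.** Let $A$ be defined over $K$, and let $v$ be a place. Let $K'$ be the smallest extension of the completion $K_v$ over which $A$ is semi-stable. Write $\mathcal O'$ for its ring of integers and $v'$ for its normalized valuation. Let $\mathcal A$ and $\mathcal A'$ be the Néron models over $\mathcal O_v$ and $\mathcal O'$.

We recall some facts from [SGA7, Exposé IX, §§2–4]. The extension $K'/K_v$ is Galois, and depends only on the $K$-isogeny class of $A$. It lies in $K_v(A[\ell])$ for every odd prime $\ell\ne p$. Its group $\Delta$ therefore has order $d\le|\mathrm{GL}_{2g}(\mathbb F_5)|$.

The group $\Delta$ acts faithfully on the identity component $D$ of the special fibre of $\mathcal A'$. Indeed, suppose that a subgroup $\Delta'$ acts trivially. The Galois group of $K'^{\Delta'}$ then acts trivially on $V_\ell(D)\subset V_\ell(A)$. It also acts trivially on the quotient, which is dual to the toric part. So $A$ is semi-stable over $K'^{\Delta'}$, and $\Delta'=1$.

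Let $\gamma_v(A)$ be the length of the cokernel of $\operatorname{Lie}\mathcal A\otimes\mathcal O'\to\operatorname{Lie}\mathcal A'$. Chai's base change conductor is $c_v(A)=\gamma_v(A)/d$, and
$$h_{\rm diff}(A/K)=h(A)+\sum_vc_v(A).\tag{3.1}$$

**Proposition 3.1.** *Let $\mathfrak d$ be the valuation of the different of $K'/K_v$. Then*
$$\frac{\mathfrak d}{2d^{2g+1}}\le\gamma_v(A)\le g\,\mathfrak d.$$

Upper bounds of this kind are known, see [Lu]. We include the short argument.

*Proof.* By the Néron property, the norm map extends to $\operatorname{Res}_{\mathcal O'/\mathcal O_v}\mathcal A'\to\mathcal A$. So the trace maps the $\mathcal O'$-module $\operatorname{Lie}\mathcal A'$ into $\operatorname{Lie}\mathcal A$. In a basis of $\operatorname{Lie}\mathcal A$, the elements of $\operatorname{Lie}\mathcal A'$ thus have coordinates in the inverse different. This is the upper bound.

For the lower bound, put $\gamma=\gamma_v(A)$ and let $\pi$ be a uniformizer of $\mathcal O'$. Choose formal coordinates $x$ and $y$ along the zero sections of $\mathcal A$ and $\mathcal A'$. The base change map reads $y=f(x)$, with $f\in\mathcal O'[[x]]^g$ and $f(0)=0$. Its linear part $J$ satisfies $v'(\det J)=\gamma$.

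The series $G(x)=\pi^{-\gamma}J^{-1}f(\pi^\gamma x)$ is integral, and its linear part is the identity. Hence
$$f^{-1}(\pi^{2\gamma}y)=\pi^\gamma G^{-1}(\pi^\gamma J^{-1}y)$$
is integral.

Let $\sigma\in\Delta\smallsetminus\{1\}$, and put $i(\sigma)=v'(\sigma\pi-\pi)$. The semilinear action of $\sigma$ fixes $x$, so
$$\sigma(y)-y=(f^\sigma-f)\big(f^{-1}(y)\big).$$
The coefficients of degree $n$ of this series have valuation at least $i(\sigma)-2n\gamma$. If $i(\sigma)>2n\gamma$, then $\sigma$ acts trivially on the $n$-th infinitesimal neighbourhood of $0$ in $D$.

Now $D_1=(\sigma-1)D$ is a non-zero semi-abelian variety, and $1+\sigma+\dots+\sigma^{d-1}$ vanishes on it. The fixed scheme of $\sigma$ in $D_1$ is therefore killed by $d$, and has length at most $d^{2g}$. The $n$-th neighbourhood of $0$ in $D_1$ has length greater than $n$. Taking $n=d^{2g}$, we get $i(\sigma)\le2d^{2g}\gamma$. Finally $\mathfrak d=\sum_{\sigma\ne1}i(\sigma)$. ∎

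**3.2. Proof of Theorem A(b).** Put $c(g)=2g\,|\mathrm{GL}_{2g}(\mathbb F_5)|^{2g+1}$. Proposition 3.1 gives $c_v(B)\le c(g)\,c_v(A)$ at every place. By part (a) and (3.1),
$$|h_{\rm diff}(B/K)-h_p(B)|\le p^\tau h(A)+c(g)\sum_vc_v(A)\le\max\{p^\tau,c(g)\}\,h_{\rm diff}(A/K).\qquad∎$$

**3.3. Proof of Theorem A(c).** The following facts hold for arbitrary reduction.

- Separable isogenies do not increase $h_{\rm diff}$, and prime-to-$p$ isogenies preserve it [GLP, Theorem 2.14].
- $h_{\rm diff}(A^{(p)}/K)\le p\,h_{\rm diff}(A/K)$ [GLP, Proposition 4.10].
- $c_v(A)=c_v(A^\vee)$, by Overkamp and Suzuki [OS, Theorem 1.2]. Hence $h_{\rm diff}$ is invariant under duality, by (3.1) and (H2).

By duality, isogenies with multiplicative kernel do not decrease $h_{\rm diff}$. For the same reason it suffices to prove the upper bound.

Call a lattice *rational* if the subgroup scheme attached to it in §1.2 is defined over $K$. Such a lattice has a differential height. Rational lattices are stable under intersections, under $F$ and under $p^{\pm1}$.

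Every lattice splits as $L^{\rm et}\oplus L^{\rm ll}\oplus L^{\rm m}$, into étale, local-local and multiplicative parts. Suppose that $L$ and $P$ are rational, and that
$$L^{\rm et}\subset P^{\rm et},\qquad L^{\rm ll}=P^{\rm ll},\qquad L^{\rm m}\supset P^{\rm m}.\tag{3.2}$$
Then $A_L\to A_{L\cap P}$ has multiplicative kernel, and $A_P\to A_{L\cap P}$ is separable. So $h_{\rm diff}(L)\le h_{\rm diff}(L\cap P)\le h_{\rm diff}(P)$.

Take $L=L_\phi$ and $\delta=\delta_p(\phi)$, so that $L^{\rm m}\supset p^\delta M^{\rm m}$. If $A$ is ordinary, then (3.2) holds with $P=F^\delta M$, and we are done.

In $p$-rank $g-1$, the module $M^{\rm ll}$ is that of a one-dimensional formal group of height $2$. So $F^2M^{\rm ll}=pM^{\rm ll}$, and $L^{\rm ll}=F^cM^{\rm ll}$ for some $0\le c\le\delta$. Then (3.2) holds with
$$P=p^{c-\delta}F^{2\delta-c}M=p^{c-\delta}M^{\rm et}\oplus F^cM^{\rm ll}\oplus p^\delta M^{\rm m}.$$
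This gives $h_{\rm diff}(B/K)\le p^{2\delta-c}h_{\rm diff}(A/K)$. ∎

## 4. The height on a fixed isogeny class

**4.1. A minimal submodule.** Regard $T=N^\Phi=\bigoplus T_i$ as a $\mathbb Q_p$-vector space, of dimension $m=2gs$, and fix a basis. This identifies
$$\mathcal E=\operatorname{Hom}_{\mathbb Q_p}(T,N)$$
with the isocrystal $N^m$ of $A^m$. The operators $F$, $V$ and $\Phi$ act through the target. The space $\mathcal E$ is bigraded by the $\operatorname{Hom}_{\mathbb Q_p}(T_i,N_j)$. Let $\iota\in\mathcal E$ be the inclusion of $T$ in $N$.

For a periodic lattice $L\subset N$, put
$$\mathcal E_L=\{w\in\mathcal E:\ w(L^\Phi)\subset L\}.$$
This is a bigraded periodic lattice containing $\iota$. By density, $L^\Phi$ has a $\mathbb Z_p$-basis $x_1,\dots,x_m$ with rational coordinates in the fixed basis of $T$. The map $w\mapsto(w(x_a))_a$ is given by a matrix in $\mathrm{GL}_m(\mathbb Q)$, and carries $\mathcal E_L$ onto $L^m$. By Lemma 1.1,
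$$h(\mathcal E_L)=m\,h(L).\tag{4.1}$$

Fix one lattice $\Lambda$ of the form $\mathcal E_L$. Call a $W$-submodule $R\subset\Lambda$, of any rank, *admissible* if it satisfies three conditions:

1. $R$ contains $\iota$;
2. $R$ is bigraded, and stable under $F$, $V$ and $\Phi^{\pm1}$;
3. $H_R:=\sup_{n\ge0}h(R+p^n\Lambda)$ is finite.

The module $\Lambda$ is admissible. We fix an admissible $R$ of least possible rank.

**Proposition 4.1.** *Let $\mathcal S$ be a set of periodic lattices in $N$. Then $h$ is bounded on $\mathcal S$ if and only if there is an integer $c\ge0$ with $p^cR\subset\mathcal E_L$ for all $L\in\mathcal S$.*

*Proof.* Suppose that $p^cR\subset\mathcal E_L$. Choose a basis $(x_a)$ of $L^\Phi$ as above, and consider the surjection
$$\operatorname{ev}:\mathcal E^m\to N,\qquad(w_a)_a\mapsto\sum_aw_a(x_a).$$
It is given by a matrix with rational entries. The module $L'=\operatorname{ev}(R^m)$ contains $L$ because $\iota\in R$, and it is contained in $p^{-c}L$. For large $n$ we have $L'=\operatorname{ev}((R+p^n\Lambda)^m)$, so $h(L')\le mH_R$ by Lemma 1.1. Since $h_p(L)=0$, Corollary 2.3 bounds $h(L)$ independently of $L$.

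Conversely, suppose that $h\le H$ on $\mathcal S$ and that no $c$ exists. Choose $L_t\in\mathcal S$, for $t\ge1$, such that $P_t=R\cap\mathcal E_{L_t}$ does not contain $p^tR$. Given $t$ and $n$, for large $n'$ we have
$$P_t+p^n\Lambda=\big(\mathcal E_{L_t}\cap(R+p^{n'}\Lambda)\big)+p^n\Lambda.$$
By (1.2) and (4.1),
$$h(P_t+p^n\Lambda)\le mH+H_R+h(\Lambda).\tag{4.2}$$

Only finitely many $\Phi$-stable modules lie between $p^nR$ and $R$, as they correspond to submodules of the finite module $R^\Phi/p^nR^\Phi$. After passing to a subsequence, we may assume that for each $n$ the module $P_t+p^nR$ has a constant value $P^{(n)}$ for large $t$.

Put $P=\bigcap_nP^{(n)}$. Since $P^{(n+1)}+p^nR=P^{(n)}$ and $R$ is complete, we have $P+p^nR=P^{(n)}$. So $P+p^n\Lambda=P_t+p^n\Lambda$ for large $t$, and (4.2) shows that $P$ is admissible.

By minimality of the rank of $R$, we have $p^cR\subset P$ for some $c$. Then $p^cR\subset P_t+p^{c+1}R$ for large $t$ in the subsequence. Nakayama's lemma gives $p^cR\subset P_t$, a contradiction. ∎

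**4.2. Proof of Theorem B.** For a lattice $L$ and a non-zero linear endomorphism $u$ of $N$, the operator norm is $\|u\|_L=p^a$, where $a$ is the least integer with $p^auL\subset L$.

The module $R$ is generated by finitely many bihomogeneous elements fixed by $\Phi$. These are $\mathbb Q_p$-linear maps $w:T_i\to T_j$. Write each of them as $w=\sum_{a=0}^{s-1}F^au_a$, with $u_a$ linear over $\mathbb Q_{p^s}$. Let $\mathcal U_0$ be the set of all non-zero $u_a$ so obtained, extended to $W$-linear maps $N_i\to N_j$.

Let $L$ be periodic. Since $\mathbb Z_{p^s}$ is unramified over $\mathbb Z_p$, the map $p^cw$ preserves $L^\Phi$ if and only if each $p^cF^au_a$ does. Also $p^sL\subset F^aL\subset L$. Proposition 4.1 thus says:

$(\ast)$ *On any set of periodic lattices, $h$ is bounded if and only if $\|u\|_L$ is bounded for every $u\in\mathcal U_0$.*

For periodic $L$ and $t\in\mathbb Z$, we have
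$$h(F^{ts}L)=p^{ts}h(L),\qquad\|u\|_{F^{ts}L}=p^{ts\mu(u)}\|u\|_L.$$
Apply $(\ast)$ to the set of periodic lattices of height at most $1$, and let $t\to-\infty$. This shows that no $u\in\mathcal U_0$ has $\mu(u)<0$. It also shows that those with $\mu(u)=0$ have bounded norm on the set of all periodic lattices. Put
$$\mathcal U=\{u\in\mathcal U_0:\mu(u)>0\},\qquad\Sigma(L)=\sum_{u\in\mathcal U}\|u\|_L^{1/\mu(u)}.$$

On periodic lattices, both $h$ and $\Sigma$ are multiplied by $p^s$ under $F^s$. By $(\ast)$, each is bounded on the set where the other is at most $1$. If one of them vanishes at $L$, it follows that the other does too. Otherwise, a power of $F^s$ brings either of them into $(p^{-s},1]$. Hence $h\asymp\Sigma$ on periodic lattices.

Now let $L$ be any lattice. Choose a minimal $Z$ with $p^gZ\subset L\subset Z$. Then $\Sigma(L)\asymp\Sigma(Z)\asymp h(Z)$. Corollary 2.3, applied to both inclusions, gives
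$$h(Z)\ll h(L),\qquad|h(L)-h_p(L)|\ll h(Z).$$
Therefore $h(L)\asymp h_p(L)+h(Z)\asymp h_p(L)+\Sigma(L)$. ∎

**Remark 4.2.** By (H1), $\mathcal U$ is empty if and only if $A$ is isogenous to a constant variety.

A polarization defines dual lattices $L^\vee\subset N$ and adjoints $u^\dagger$. If $u$ maps $N_i$ to $N_j$, then $u^\dagger$ maps $N_{r+1-j}$ to $N_{r+1-i}$. We have $h(L^\vee)=h(L)$ and $\|u^\dagger\|_L=\|u\|_{L^\vee}$. So Theorem B remains true after adding the adjoints to $\mathcal U$. From now on we take $\mathcal U$ stable under adjoints.

**4.3. Proof of Corollary B.1.** Let $S$ be the kernel of the map from $N$ to the isocrystal of $Y$. The quotient $A/Y[p^n]$ has lattice $L_n=(M\cap S)+p^nM$.

Choose a periodic $Z\supset M$. The lattice $Z'=(Z\cap S)+p^{n'}Z$ is periodic, and $L_n=(M\cap Z')+p^nM$ for large $n'$. Hence $h_p(L_n)\le2h_p(M)$.

If $u(S)\subset S$, then $\|u\|_{L_n}$ is bounded. Otherwise $\|u\|_{L_n}\asymp p^n$. Now apply Theorem B. ∎

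## 5. Examples and counterexamples

We use one more result, due to Yuan in the form given in [GLP, Proposition 4.8]. Let $A/K$ be semi-stable, and let $G\subset A$ be killed by Frobenius, with closure $\mathcal G$ in the Néron model. Then
$$h(A/G)=h(A)-(p-1)\deg\operatorname{Lie}\mathcal G.\tag{5.1}$$

**5.1. The term $h_p$ is necessary.** Any isogeny class over $\bar K$ of $p$-rank at most $g-2$ contains an $A$ with minimal $p$-divisible group. This group is constant and has at least two simple local-local factors. So it contains a constant copy of $\alpha_p\times\alpha_p$.

As in Moret-Bailly's construction, each $x\in\mathbb P^1(\bar K)$ defines a subgroup $G_x\simeq\alpha_p$. Formula (5.1), applied to a constant variety with the same $p$-divisible group, gives $h_p(A/G_x)=(p-1)h_{\rm Weil}(x)$. By Theorem A,
$$h(A/G_x)=(p-1)\,h_{\rm Weil}(x)+O(1).$$
This is unbounded, although all these isogenies have degree $p$.

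**5.2. Families with a supersingular fibre.** From now on we take $k=\bar{\mathbb F}_p$, and we are free to choose the curve. Indeed, sending $t$ to a non-constant function embeds $\overline{\mathbb F_p(t)}$ in any $\bar K$, and multiplies all stable heights by one positive constant.

**Lemma 5.1.** *Every non-supersingular symmetric Newton polygon is that of an abelian variety $A$ over a function field $k(C)$ which has a place of good supersingular reduction and geometric endomorphism ring $\mathbb Z$.*

*Proof.* Fix a level $n\ge3$ prime to $p$, and a prime $\ell\nmid np$. Let $\mathcal W$ be the locus with the given polygon in the Siegel moduli space of level $n$. Its closure contains a supersingular point $z$ [Oo1].

Chai and Oort prove that non-supersingular Newton strata are irreducible at every prime-to-$p$ level [CO]. So $\mathcal W$ is irreducible, and so is its $\mathrm{Sp}_{2g}(\mathbb F_\ell)$-cover $\mathcal W'$ of level $n\ell$.

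Take a projective compactification of the closure of $\mathcal W$, blow up $z$, and embed the result in a projective space. By Bertini's theorem [Jou, Théorème 6.3], a general one-dimensional linear section is irreducible, meets $\mathcal W$, and has irreducible preimage in $\mathcal W'$. It also meets the exceptional divisor.

Let $A$ be the generic fibre of the universal family over this curve. It has a supersingular fibre. The Galois action on $A[\ell]$ is absolutely irreducible, so $\operatorname{End}(A)=\mathbb Z$. As $A[n]$ is rational, all geometric endomorphisms are rational [Si]. ∎

**5.3. The slope $1/2$.**

**Proposition 5.2.** *Let $A$ be as in Lemma 5.1, with exactly three slopes $\lambda_1<1/2<\lambda_3$. Then $\mathcal U$ contains a map $N_2\to N_3$.*

*Proof.* Suppose not. By Remark 4.2, every element of $\mathcal U$ maps $N_1$ to $N_3$.

After an isogeny, we may assume that $M$ is minimal, and that $A$ is defined and semi-stable over a global function field $K_0$. The slope decomposition $A[p^\infty]=X_1\times X_2\times X_3$ is defined over $K_0^{\rm perf}$. We show that the projector onto $X_2$ is defined over $K_0$. This is a contradiction, because $\operatorname{End}(A[p^\infty])=\operatorname{End}(A)\otimes\mathbb Z_p=\mathbb Z_p$ over $K_0$ by de Jong's theorem [dJ, Theorem 2.6].

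*Step 1: equality in the parallelogram inequality.* For periodic $Z$, put $L(t)=Z_1\oplus p^tZ_2\oplus Z_3$. By Theorem B, $h(L(t))$ is bounded for $t\in\mathbb Z$. It is convex in $t$, by (1.2) applied to $L(t+1)$ and $pL(t-1)$. Hence it is constant.

For $a,b\ge0$, let $A_{a,b}$ be the quotient of $A$ with lattice $F^aM_2\oplus F^b(M_1\oplus M_3)$. Since $F^2M_2=pM_2$, we have $h(A_{a+2,b})=h(A_{a,b})$. The numbers
$$D(a,b)=h(A_{a+1,b})+h(A_{a,b+1})-h(A_{a,b})-h(A_{a+1,b+1})$$
are non-negative, and $D(a,b)+D(a+1,b)=0$. So they all vanish.

*Step 2: splitting at the supersingular place.* Let $\mathcal O=k[[t]]$ be the completed local ring at a supersingular place, and let $\mathcal O'$ be its perfection. Then $A$ extends to an abelian scheme $\mathcal A$ over $\mathcal O$, and $A_{a,b}$ extends to an abelian scheme $\mathcal A_{a,b}$ over $\mathcal O'$.

Work over a finite extension where the four varieties in $D(a,b)$ are defined. Let $\mathcal G$ and $\mathcal G'$ be the closures, in the Néron models, of the kernels of $A_{a,b}\to A_{a+1,b}$ and $A_{a,b+1}\to A_{a+1,b+1}$. The map $\operatorname{Lie}\mathcal G\to\operatorname{Lie}\mathcal G'$ is generically an isomorphism. By (5.1) and Step 1, these vector bundles have the same degree, so the map is an isomorphism everywhere. The kernel of $\mathcal G\to\mathcal G'$ has infinitesimal fibres with zero Lie algebra, and is therefore trivial. In other words,
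$$\mathcal A_{a,b}\to\mathcal A_{a+1,b}\times\mathcal A_{a,b+1}$$
has trivial kernel.

A point of $\mathcal A_{0,0}$ which vanishes in $\mathcal A_{n,0}$ and in $\mathcal A_{0,n}$ thus vanishes in every $\mathcal A_{a,b}$ with $a,b\le n$, by descending induction on $a+b$. So the closures of $X_2[\mathrm{Fr}^n]$ and $(X_1\times X_3)[\mathrm{Fr}^n]$ over $\mathcal O'$ meet trivially. Comparing ranks, their product is $\mathcal A[\mathrm{Fr}^n]_{\mathcal O'}$.

The projectors onto the first factor are compatible as $n$ varies. The special fibre of $\mathcal A[p^\infty]$ is connected, so they define an idempotent $e_m$ of $\mathcal A[p^\infty]$ over each ring $\mathcal O'/t^m$.

*Step 3: descent.* The special fibre of $\mathcal A[p^\infty]$ is isogenous to the base change of a group $Y/\mathbb F_{p^2}$ on which $\mathrm{Fr}^2=p$. Any endomorphism $f$ of $Y$ over a local $k$-algebra satisfies $f^{(p^2)}\mathrm{Fr}^2=\mathrm{Fr}^2f$. So $f^{(p^2)}=f$, and $f$ is defined over $\mathbb F_{p^2}$. It follows that $e_1$ is defined over $k$.

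By rigidity of quasi-homomorphisms, $e_1$ lifts uniquely to a quasi-endomorphism of $\mathcal A[p^\infty]$ over $\mathcal O/t^m$. This lift becomes $e_m$ over the faithfully flat extension $\mathcal O'/t^m$, so it is an endomorphism. In the limit we obtain an idempotent $e$ of $\mathcal A[p^\infty]$ over $\mathcal O$, inducing the projectors of Step 2.

The image of $e$ has supersingular special fibre, so its height is twice its dimension. The connected part of its generic fibre is $X_2$, which already has this height. Thus $e$ is generically the projector onto $X_2$.

This projector is defined over $K_0^{\rm perf}$ and over the separable extension $k((t))$ of $K_0$. Hence it is defined over $K_0$. ∎

**5.4. Proof of Theorem C.** By symmetry of $\xi$, the maximum defining $\kappa$ is attained at consecutive slopes $\lambda<\lambda'$ with $\lambda+\lambda'\ge1$. Then $\lambda=1-\lambda'$, or $\lambda=1/2$, or $\lambda>1/2$.

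Let $\xi'$ be the part of $\xi$ with slopes in $\{\lambda,\lambda',1-\lambda,1-\lambda'\}$. We first construct an abelian variety $A'$ with polygon $\xi'$, whose set $\mathcal U$ contains a map $u$ from slope $\lambda$ to slope $\lambda'$.

*Case $\lambda=1-\lambda'$.* Take $A'$ from Lemma 5.1. Its Newton polygon jumps at a place, so it is not isogenous to a constant variety. Thus $\mathcal U\ne\emptyset$, and there are only two slopes.

*Case $\lambda=1/2$.* This is Proposition 5.2.

*Case $\lambda>1/2$.* Let $\eta$ be the part of $\xi$ with slopes $\lambda$ and $\lambda'$. Let $E$ be an imaginary quadratic field in which $p$ splits as $\mathfrak p\bar{\mathfrak p}$. Honda–Tate theory gives an abelian variety $A_0/k$ with an action of $\mathcal O_E$, such that $E$ is the centre of $\operatorname{End}(A_0)\otimes\mathbb Q$, and $X_0=A_0[\mathfrak p^\infty]$ is isoclinic with the same height and dimension as $\eta$.

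Choose a polarization; its Rosati involution is complex conjugation on $E$. After dividing by the $\bar{\mathfrak p}$-part of its kernel, we may assume that its degree is prime to $p$. Add a prime-to-$p$ level structure. By Serre–Tate theory, the completed local ring at $A_0$ of the moduli scheme of such objects is the deformation ring of $X_0$.

Oort's proof of Grothendieck's conjecture shows that $X_0$ deforms to every Newton polygon lying below its own with the same endpoints [Oo1, Theorem 2.1]. In particular it deforms to $\eta$. So there is a curve through $A_0$ in the moduli scheme whose generic fibre $A'$ has $A'[\mathfrak p^\infty]$ of polygon $\eta$. As in the first case, $\mathcal U\ne\emptyset$.

Take $\beta\in E^\times$ of valuation $1$ at $\mathfrak p$ and $0$ at $\bar{\mathfrak p}$, and let $Z$ be periodic. By Lemma 1.1, the lattices $\beta^nZ=Z_{\le2}\oplus p^nZ_{>2}$ all have the same height. By Theorem B, no element of $\mathcal U$ maps $N_{\le2}$ to $N_{>2}$. So $\mathcal U$ consists of maps $N_1\to N_2$ and $N_3\to N_4$. Taking adjoints exchanges these two types, so both occur.

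We can now conclude in all three cases. Let $A=A'\times A''$, where $A''$ is constant and supplies the remaining slopes of $\xi$. Let $Z$ be the sum of minimal lattices for the two factors, and let $i$ be the index with $\lambda_i=\lambda$. Put
$$L_n=Z_{\le i}\oplus F^nZ_{>i},\qquad B_n=A_{L_n}.$$
Each $L_n$ is minimal, and the isogeny $B_n\to B_{n+\delta}$ has Frobenius height $\delta$.

By (1.3), $\|u\|_{L_n}\asymp p^{n\lambda'}$. Theorem B, applied to $A'$, gives
$$h(B_n)\gg p^{n\lambda'/(\lambda'-\lambda)}=p^{\kappa n}.$$
Theorem A(a) and (3) give the matching upper bound.

Finally, suppose that $\tau_{B_0}(\delta)=\kappa\delta$. By Theorem A(a), every ratio $h(B_{n+\delta})/h(B_n)$ is at most $p^{\kappa\delta}$. If these ratios were all bounded by a smaller number, then $h(B_{n\delta})$ would be $o(p^{\kappa n\delta})$, contradicting the lower bound. ∎

## References

[AHS] Asvin G., Q. He, A. N. Shankar, *Just-likely intersections on Hilbert modular surfaces*, arXiv:2209.02806.

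[Che] H. Cheng, *Positivity of Hodge bundles and rigidity of modular morphisms in positive characteristic*, arXiv:2612.10067.

[CO] C.-L. Chai, F. Oort, *Monodromy and irreducibility of leaves*, Ann. of Math. 173 (2011).

[dJ] A. J. de Jong, *Homomorphisms of Barsotti–Tate groups and crystals in positive characteristic*, Invent. Math. 134 (1998).

[GLP] R. Griffon, S. Le Fourn, F. Pazuki, *Variation of height in an isogeny class over a function field*, arXiv:2503.14318.

[Jou] J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Progr. Math. 42, 1983.

[KM] J. Kramer-Miller, *The monodromy of unit-root F-isocrystals with geometric origin*, arXiv:1812.02803.

[LLY] A. Lin, F. Lu, J. W. Yap, *Uniform height gaps in arbitrary characteristics*, arXiv:2610.11905.

[LNV] E. Lau, M.-H. Nicole, A. Vasiu, *Stratifications of Newton polygon strata and Traverso's conjectures for p-divisible groups*, Ann. of Math. 178 (2013). Numbering as in arXiv:0912.0506.

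[Lu] H. Lu, *Uniform bounds of base change conductors and link with the generalized Szpiro conjecture*, arXiv:1211.0451.

[MB] L. Moret-Bailly, *Familles de courbes et de variétés abéliennes sur $\mathbb P^1$*, Astérisque 86 (1981).

[Oo1] F. Oort, *Newton polygon strata in the moduli space of abelian varieties*, in *Moduli of abelian varieties*, Progr. Math. 195, 2001.

[Oo2] F. Oort, *Minimal p-divisible groups*, Ann. of Math. 161 (2005).

[OS] O. Overkamp, T. Suzuki, *Chai's conjectures on base change conductors*, arXiv:2310.01289.

[Ré] G. Rémond, *Propriétés de la hauteur de Faltings*, Ann. Sc. Norm. Super. Pisa (2022).

[Rö] D. Rössler, *On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic*, Comment. Math. Helv. 90 (2015).

[SGA7] A. Grothendieck, *Groupes de monodromie en géométrie algébrique I*, Lecture Notes in Math. 288, 1972.

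[Si] A. Silverberg, *Fields of definition for homomorphisms of abelian varieties*, J. Pure Appl. Algebra 77 (1992).

[Ta] J. Tate, *Classes d'isogénie des variétés abéliennes sur un corps fini*, Séminaire Bourbaki, exposé 352.

[Yu] X. Yuan, *Positivity of Hodge bundles of abelian varieties over function fields*, Compos. Math. 157 (2021).
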